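\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\maxleaves}{\textsc{Maximum Leaf Spanning Arborescence}}
\newcommand{\Greedy}{\textsc{PricedGreedy}}
\newcommand{\Fast}{\textsc{FastGreedy}}
\newcommand{\Tune}{\textsc{Tune}}
\newcommand{\Batch}{\textsc{Batch}}

\begin{document}

\title{Leafy arborescences in DAGs\\ in linear time and under degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Fernandes and Lintzmayer gave a polynomial-time $7/5$-approximation for
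  \maxleaves\ on rooted directed acyclic graphs, and Neuwohner lowered the
  ratio to $4/3$. We strengthen these results in two directions, in both cases
  with a ratio below $1.21$. First, we give a randomized algorithm that runs in
  time $O(n)$ on $n$ nodes, whatever the number of arcs. This running time is
  optimal, and the best ratio previously known in linear time was~$2$. Second,
  we give a deterministic polynomial-time algorithm for the more general
  problem in which every node has its own bound on the number of children.
  No bound is violated.
\end{abstract}

\maketitle

\section{Introduction}

When a message is broadcast along a tree, only the nodes that have children need
equipment to relay it. One therefore looks for a broadcast tree with many
leaves. Networks are large, so the tree should be found quickly. Also, a relay
can often serve only a limited number of children. This paper addresses both
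concerns for acyclic networks.

A \emph{dag} is a directed graph with no directed cycles and no parallel arcs.
It is \emph{rooted} if some node~$r$ reaches all the others. A \emph{spanning
arborescence} is a spanning tree whose arcs point away from~$r$, and its
\emph{leaves} are its nodes of out-degree zero. Given a rooted dag~$D$, the
\maxleaves\ problem asks for a spanning arborescence with as many leaves as
possible. We denote this maximum by $\opt(D)$. In the \emph{degree-bounded}
version, each node~$v$ comes with a bound~$\Delta_v$ on its out-degree in the
arborescence.

For arbitrary rooted digraphs, Daligault and Thomass\'e~\cite{DT} obtained a
$92$-approximation. For rooted dags, Schwartges, Spoerhase, and Wolff~\cite{SSW}
proved MaxSNP-hardness and gave a linear-time $2$-approximation. Fernandes and
Lintzmayer reached $3/2$ using maximum matchings~\cite{FL1}, and then $7/5$ using
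local search for weighted independent sets~\cite{FL2}. With larger exchanges,
Neuwohner~\cite{N} reached $4/3$.

A better ratio is implicit in the literature on set cover. In a dag, any choice
of one in-neighbor for each node other than~$r$ is a spanning arborescence. So the
problem is a case of \emph{complementary set cover}, where one maximizes the
number of elements minus the number of sets used to cover them. The analysis by
Athanassopoulos, Caragiannis, Kaklamanis, and Kyropoulou~\cite{ACKK} of an
algorithm adapted from Duh and F\"urer~\cite{DF} then gives the ratio
$240/193\approx1.244$. To our knowledge, no ratio below~$2$ was known in linear
time, and none of these algorithms handles degree bounds.

Our results involve the constant
\[
  \beta=\frac{12}{13}\cdot\frac{16}{17}\cdot\frac{20}{21}=\frac{1280}{1547},
  \qquad\text{for which}\qquad \frac1\beta<1.2086 .
\]
For every fixed $\varepsilon>0$, we find in time $O(n)$ a spanning arborescence
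with at least $(\beta-\varepsilon)\,\opt(D)$ leaves in expectation
(Theorem~\ref{thm:linear}). The algorithm reads only a constant number of arcs
entering each node. We also give a deterministic $1/\beta$-approximation for the
degree-bounded version (Theorem~\ref{thm:bounded}).

We start from a rule of Duh and F\"urer~\cite{DF}: choose large sets greedily,
unless this increases the number of singletons needed to finish the cover. As in
Wolsey's greedy algorithm for submodular cover~\cite{W}, choosing a node does not
fix who its children are. We add two ingredients. The first exploits that a dag
has essentially as many sets as elements, so there are few wrong sets to choose
from. We repeat the greedy procedure, and each node adjusts its priority by
Blackwell's approachability strategy~\cite{B}. The second ingredient replaces the
test on singletons, which is a global matching computation for each node, by a
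constant number of local searches on random batches of nodes.

Section~\ref{sec:loads} collects the facts that we need about out-degree vectors.
The greedy procedure is analyzed in Section~\ref{sec:greedy}, and its priorities
are chosen in Section~\ref{sec:tune}. Section~\ref{sec:back} derives the result on
degree bounds. Section~\ref{sec:fast} contains the linear-time algorithm, which is
our main result, and Section~\ref{sec:remarks} says what remains open.

\section{Assignments and their loads}
\label{sec:loads}

An \emph{instance} is a bipartite graph between a set~$P$ of $N$ \emph{parents}
and a set of $m$ \emph{children}, with a bound $\Delta_v$, possibly infinite, for
each $v\in P$. An \emph{assignment} gives each child to an adjacent parent, so
that each parent~$v$ receives some number $z_v\le\Delta_v$ of children. We call
$z$ the \emph{load} of the assignment, and we assume that an assignment exists.

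Let $\nu(z)$ be the number of positive entries of~$z$. For $W\subseteq P$, let
$u_W(z)$ be the number of parents $v\notin W$ with $z_v=1$, and write $u$ for
$u_\emptyset$. Let $\tau$ and $s$ be the minimum values of $\nu$ and $u$ over all
loads. We compare vectors entrywise and write $t^+=\max\{t,0\}$.

The \emph{difference digraph} of two assignments $X$ and $X^*$ has vertex set~$P$,
and an arc from $X(e)$ to $X^*(e)$ for each child~$e$ on which they differ. To
\emph{apply} this arc is to move $e$ to $X^*(e)$. Suppose that their loads $q$ and
$z$ differ at~$v$. Then the in-degree and out-degree of~$v$ differ, so some
directed path joins $v$ to a parent with the opposite imbalance, going from the
one with $q>z$ to the one with $q<z$. Applying this path moves $q_v$ and one other
entry of~$q$ one unit towards~$z$, in opposite directions. We call this a
\emph{step at~$v$ towards~$z$}.

\begin{lemma}\label{lem:d}
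  There is a load $d$ with $\nu(d)=\tau$ and $u(d)=s$.
\end{lemma}
\begin{proof}
  Take a load $z$ with $u(z)=s$, and a load $d$ with $\nu(d)=\tau$ that minimizes
  $\|d-z\|_1$. If $u(d)>s$, then $d_v=1\ne z_v$ for some~$v$. A step at $v$
  towards~$z$ either empties $v$ and raises another entry, or raises $d_v$ and
  lowers another entry. Neither increases $\nu$, contrary to the choice of~$d$.
\end{proof}

We fix such a load $d$ for the analysis. The next lemma bounds the damage that
lower bounds on some entries cause to the large entries of a load.

\begin{lemma}\label{lem:align}
  Let $x$ and $z$ be loads, let $W\subseteq P$, and let $c\le z$ be a nonnegative
  integer vector that vanishes outside~$W$. There is a load $q\ge c$ such that
  $u_W(q)\le u_W(z)$ and
  \[
    \sum_v\bigl(x_v-\max\{q_v,2\}\bigr)^+
    \ \le\ \sum_v(c_v-x_v)^+ + u_W(x)-u_W(q).
  \]
\end{lemma}
\begin{proof}
  Let $\Phi(q)=\sum_v(x_v-\max\{q_v,2\})^+ +u_W(q)$. Changing one entry of $q$ by
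  one unit increases $\Phi$ by at most~$1$. Raising an entry in~$W$ does not
  increase $\Phi$. Changing an entry outside $W$ from $1$ to $0$ or~$2$
  decreases $\Phi$ by~$1$.

  Start with $q=x$, so that $\Phi(q)=u_W(x)$. While $q_v<c_v$ for some $v$, make a
  step at~$v$ towards~$z$. As $z\ge c$, there are $\sum_v(c_v-x_v)^+$ such steps,
  and each increases $\Phi$ by at most~$1$. Next, while $u_W(q)>u_W(z)$, choose
  $v\notin W$ with $q_v=1\ne z_v$ and make a step at $v$ towards~$z$. These steps
  preserve $q\ge c$, do not increase~$\Phi$, and decrease $\|q-z\|_1$. The
  final~$q$ is as required.
\end{proof}

A \emph{demand} is a vector $c\in\{0,3,4,5,\dots\}^P$. Let $s(c)$ be the minimum
of $u(z)$ over the loads $z\ge c$, or $\infty$ if there is none. Thus $s(0)=s$.

\begin{lemma}\label{lem:witness}
  If $s(c)<\infty$, then there is a load $q\ge c$ with $u(q)=s(c)$ and
  \[
    \sum_v\bigl(d_v-\max\{q_v,2\}\bigr)^+\le\sum_v(c_v-d_v)^+ .
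  \]
\end{lemma}
\begin{proof}
  Use Lemma~\ref{lem:align} with $x=d$, $W=\supp c$, and $z$ attaining $s(c)$.
  The functions $u$ and $u_W$ agree on loads that are at least~$c$. Hence
  $u_W(q)=u(q)=s(c)\ge s\ge u_W(d)$.
\end{proof}

To compute $s(c)$ we use the following theorem of Cornu\'ejols~\cite{C}. Suppose
that each vertex of a graph has a set of allowed degrees, and that no such set
omits two consecutive integers between its minimum and its maximum. Then one can
find in polynomial time a spanning subgraph in which all degrees are allowed, or
decide that there is none.

\begin{proposition}\label{prop:oracle}
  One can compute $s(c)$ in polynomial time and, if it is finite, an assignment
  that attains it.
\end{proposition}
\begin{proof}
  We claim that $s(c)\le\sigma$ if and only if some partial assignment omits at
  most $\sigma$ children and gives each parent $v$ a number of children in
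  $[c_v,\Delta_v]\setminus\{1\}$. In one direction, omit the children of parents
  of load~$1$. In the other, complete the partial assignment by augmenting paths,
  which is possible because an assignment exists. Each augmentation raises one
  entry of the load and lowers none, so at most $\sigma$ entries end up equal
  to~$1$.

  Now add a vertex adjacent to all children, with allowed degrees
  $0,\dots,\sigma$, and require degree~$1$ at each child. Cornu\'ejols' theorem
  applies for each $\sigma\le m$.
\end{proof}

\section{A greedy procedure with prices}
\label{sec:greedy}

The usual greedy algorithm for set cover pays $1/j$ per element for a set of size
$j$, and takes cheap sets first. We let each parent offer a discount.
A \emph{price list} is a nonincreasing sequence $w=(w_3,w_4,\dots)$ such that
\[
  \frac1{2(j-1)}\le w_j\le\frac1j\quad\text{for all $j\ge3$},
  \qquad w_j=\frac1j\quad\text{for $j\ge7$}.
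\]
Algorithm~\ref{alg:greedy} receives one price list $w_v=(w_{v,j})_{j\ge3}$ for
each parent~$v$.

\begin{algorithm}[ht]
\caption{\Greedy$(w)$}\label{alg:greedy}
\begin{algorithmic}[1]
  \State $c\gets0$
  \For{each $(v,j)$ with $v\in P$ and $3\le j\le m$, in nondecreasing order of $w_{v,j}$}
    \State let $c'$ be $c$ with entry $v$ replaced by $\max\{c_v,j\}$
    \If{$s(c')=s$} $c\gets c'$ \EndIf
  \EndFor
  \State \Return $c$ and an assignment with load $z\ge c$ and $u(z)=s$
\end{algorithmic}
\end{algorithm}

We analyze it in terms that will also serve in Section~\ref{sec:fast}.
A \emph{run} consists of demands $c^\lambda$, for $0\le\lambda\le1/2$, and a load
$z\ge c^{1/2}$. The demands must be nondecreasing in~$\lambda$, and
$c^\lambda_v=j>0$ must imply $w_{v,j}\le\lambda$. The \emph{deficit} of a demand
$c$ at price~$\lambda$ is
\[
  \df_\lambda(c)=
  \bigl|\{(v,j):\max\{c_v,2\}<j\le d_v,\ w_{v,j}\le\lambda\}\bigr|
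  -\sum_v(c_v-d_v)^+,
\]
and the \emph{error} of a run is
\[
  \err=\frac{u(z)-s}2+\int_0^{1/2}\df_\lambda(c^\lambda)\,d\lambda .
\]
\Greedy\ defines a run: $c^\lambda$ is the value of $c$ once all pairs of price at
most $\lambda$ have been examined.

\begin{lemma}\label{lem:exact}
  The run defined by \Greedy\ has $\err\le0$.
\end{lemma}
\begin{proof}
  Fix $\lambda$ and take $q$ from Lemma~\ref{lem:witness} for $c^\lambda$, so that
  $u(q)=s$. Each pair $(v,j)$ counted in $\df_\lambda(c^\lambda)$ was rejected at
  a moment when $c\le c^\lambda$. Hence $q_v<j$, as otherwise $q$ would show that
  $s(c')=s$. So at most $(d_v-\max\{q_v,2\})^+$ pairs are counted for~$v$, and
  $\df_\lambda(c^\lambda)\le0$. Finally, $u(z)=s$.
\end{proof}

\begin{lemma}\label{lem:run}
  Every run with final demand $c=c^{1/2}$ and load $z$ satisfies
  \[
    \nu(z)\ \le\ \tau+\sum_{v:\,d_v=0<c_v}(1-c_v\,w_{v,c_v})
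    +\sum_v\ \sum_{\max\{c_v,2\}<j\le d_v}w_{v,j}\ +\ \err .
  \]
\end{lemma}
\begin{proof}
  Every load $x$ satisfies $2\nu(x)=m+u(x)-\sum_v(x_v-2)^+$. Comparing $z$ with $d$
  and using $z\ge c$, we get
  \[
    \nu(z)\le\tau+\frac{u(z)-s}2+\sum_v\frac{(d_v-2)^+-(c_v-2)^+}2 .
  \]
  Let $J_v=\{j:\max\{c_v,2\}<j\le d_v\}$. A pair $(v,j)$ with $j\in J_v$ is
  counted in the deficit for all $\lambda\ge w_{v,j}$. Since price lists are
  nonincreasing, $c_v^\lambda>0$ implies $\lambda\ge w_{v,c_v}$. Thus
  \[
    \int_0^{1/2}\df_\lambda(c^\lambda)\,d\lambda\ \ge\
    \sum_v\Bigl(\,\sum_{j\in J_v}(\tfrac12-w_{v,j})
    -(c_v-d_v)^+(\tfrac12-w_{v,c_v})\Bigr),
  \]
  where the last product is zero if $c_v=0$. Therefore
  $\nu(z)\le\tau+\sum_v\kappa_v+\err$, with
  \[
    \kappa_v=\frac{(d_v-2)^+-(c_v-2)^+}2-\sum_{j\in J_v}(\tfrac12-w_{v,j})
    +(c_v-d_v)^+(\tfrac12-w_{v,c_v}).
  \]
  If $c_v\le d_v$, then $\kappa_v=\sum_{j\in J_v}w_{v,j}$. If $c_v>d_v$, then $J_v$
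  is empty and
  \[
    \kappa_v=\begin{cases}
      1-c_v\,w_{v,c_v} & \text{if $d_v=0$},\\
      \frac12-(c_v-1)\,w_{v,c_v}\ \le\ 0 & \text{if $d_v=1$},\\
      -(c_v-d_v)\,w_{v,c_v}\ \le\ 0 & \text{if $d_v\ge2$}.
    \end{cases}
  \]
  Summing over $v$ proves the lemma.
\end{proof}

\section{Tuning the prices}
\label{sec:tune}

In Lemma~\ref{lem:run}, a discount helps if the parent is used by~$d$ and hurts
otherwise. A parent does not know which is the case. We show that it can keep
both contributions small, on average over many runs. Set
\[
  p_j=\frac{4\beta}{4j+1}\ \ (j=3,4,5),\qquad p_6=\frac17,\qquad
  p_j=\frac1j\ \ (j\ge7),
\]
and let $b=(p_3+p_4+p_5)/4$ and $a=1-\beta-b$. Numerically, $p_3\approx0.2546$,
$p_4\approx0.1947$, $p_5\approx0.1576$, $b\approx0.1517$, and $a\approx0.0209$.
Since $p_3<2b$, $p_3+p_4<3b$, and $1/7<b$, we have
\begin{equation}\label{eq:prefix}
  \sum_{j=3}^kp_j\le b\,(k-1)\qquad\text{for every $k\ge1$}.
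\end{equation}

For a price list $w$ and $k\in\{0,3,4,\dots\}$, let $g(w,k)\in\mathbb R^5$ have
the entries
\[
  g_0=[k>0]\,(1-kw_k)-a,\qquad g_j=[k<j]\,w_j-p_j\quad(j=3,4,5,6),
\]
where a term preceded by a false condition in brackets is zero. All $k\ge7$ give
the same vector.

\begin{lemma}\label{lem:minimax}
  For every nonnegative $R\in\mathbb R^5$, there is a price list $w$ such that
  $\langle R,g(w,k)\rangle\le0$ for all~$k$.
\end{lemma}
\begin{proof}
  The price lists form a polytope, and $g$ is affine in~$w$. By the minimax
  theorem, it suffices to find, for each distribution of $k$ on
  $\{0,3,\dots,7\}$, a price list with $\E\,g(w,k)\le0$.

  For $3\le j\le6$, let $\xi_j=\max\{\Pr[k<j],\,jp_j\}$ and $w_j=p_j/\xi_j$. Let
  $\xi_7=1$. For $3\le j\le6$ the numbers $p_j$ decrease, while the numbers $jp_j$
  increase and stay below~$1$. So $\xi_j$ is nondecreasing, $w_j$ is
  nonincreasing, and $p_j\le w_j\le1/j$. It follows that $w$ is a price list. Also
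  $\E\,g_j\le0$ for $3\le j\le6$.

  It remains to bound $\E\,g_0$. Let $\theta_j=jp_j$ for $j=3,4,5$, and let
  $\theta_6=\beta<6p_6$. If $1-jw_j>0$, then $\xi_j=\Pr[k<j]$, and so
  $\Pr[k=j]\le\xi_{j+1}-\xi_j$. Hence
  \[
    \E\,g_0+a\ \le\ \sum_{j=3}^6(\xi_{j+1}-\xi_j)\Bigl(1-\frac{\theta_j}{\xi_j}\Bigr)
    \ =\ 1+\sum_{j=3}^6\theta_j
    -\Bigl(\xi_3+\sum_{j=3}^6\theta_j\frac{\xi_{j+1}}{\xi_j}\Bigr).
  \]
  The five terms in the last parentheses have product
  $\theta_3\theta_4\theta_5\theta_6=\beta^5$, by the definition of~$\beta$. By the
  inequality of arithmetic and geometric means, their sum is at least $5\beta$.
  As $\theta_j=\beta-p_j/4$ for $j\le5$, we have $\sum_j\theta_j=4\beta-b$.
  Therefore $\E\,g_0+a\le1-\beta-b=a$.
\end{proof}

Let $Q$ be a positive multiple of~$60$. A price list is \emph{rounded} if
$w_3,\dots,w_6$ are multiples of $1/Q$. Let $\tilde g$ be $g$ with $1/Q$
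subtracted from every entry. Rounding up $w_3,\dots,w_6$ in
Lemma~\ref{lem:minimax} yields a price list, and increases each entry of $g$ by at
most $1/Q$. So the list required in Line~\ref{line:choose} of
Algorithm~\ref{alg:tune} exists, and we can find it by trying at most $Q^4$ lists.
The rule for choosing it is Blackwell's~\cite{B}.

\begin{algorithm}[ht]
\caption{\Tune$(Q)$}\label{alg:tune}
\begin{algorithmic}[1]
  \State $R_v\gets0\in\mathbb R^5$ for each $v\in P$
  \For{$5Q^2$ iterations}
    \State for each $v$, choose a rounded $w_v$ with
      $\langle R_v^+,\tilde g(w_v,k)\rangle\le0$ for all $k$ \label{line:choose}
    \State $(c,X)\gets\Greedy(w)$ \label{line:call}
    \State $R_v\gets R_v+\tilde g(w_v,c_v)$ for each $v\in P$
  \EndFor
  \State \Return an assignment $X$ that used the fewest parents
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tune}
  Let Line~\ref{line:call} call any procedure that defines a run, and let
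  $\overline{\err}$ be the average error of the $5Q^2$ runs. Then the number of
  parents used by the output of \Tune\ is at most
  \[
    \beta\tau+aN+bm+8N/Q+\overline{\err}.
  \]
\end{theorem}
\begin{proof}
  The entries of $\tilde g$ lie in $[-1,1]$. Thus each update satisfies
  \[
    \|(R_v+\tilde g)^+\|_2^2\le\|R_v^++\tilde g\|_2^2\le\|R_v^+\|_2^2+5,
  \]
  and at the end every entry of $R_v$ is at most $5Q$. So each entry of
  $g(w_v,c_v)$ has average at most $2/Q$.

  Now average Lemma~\ref{lem:run} over the iterations. A parent with $d_v=0$
  contributes at most $a+2/Q$ to the sums. By~\eqref{eq:prefix}, a parent with
  $d_v\ge1$ contributes at most $b(d_v-1)+8/Q$. The average of $\nu(z)$ is
  therefore at most $\tau+a(N-\tau)+b(m-\tau)+8N/Q+\overline{\err}$, and
  $1-a-b=\beta$.
\end{proof}

\section{Back to arborescences, with degree bounds}
\label{sec:back}

For a general set system, the term $aN$ in Theorem~\ref{thm:tune} can be very
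large. For a dag it is affordable, because $N=m+1$.

\begin{theorem}\label{thm:bounded}
  There is a deterministic polynomial-time algorithm that, given a rooted dag and
  arbitrary out-degree bounds, either reports that no spanning arborescence obeys
  the bounds, or finds one that does and has at least $\beta$ times as many leaves
  as any other that does.
\end{theorem}
\begin{proof}
  Take the $n$ nodes as parents and the $n-1$ nodes other than the root as
  children, and make each child adjacent to its in-neighbors. By acyclicity, the
  assignments are exactly the spanning arborescences that obey the bounds. A
  maximum flow computation decides whether one exists. An assignment with
  load~$z$ has $n-\nu(z)$ leaves, so the optimum is $n-\tau$.

  Call \Tune$(60n)$, which takes polynomial time by
  Proposition~\ref{prop:oracle}. By Lemma~\ref{lem:exact} and
  Theorem~\ref{thm:tune}, and because $2/15<b$, its output satisfies
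  \[
    \nu(z)\le\beta\tau+an+b(n-1)+\tfrac2{15}\le\beta\tau+(1-\beta)n .
  \]
  That is, $n-\nu(z)\ge\beta(n-\tau)$.
\end{proof}

Unless $\mathrm P=\mathrm{NP}$, acyclicity cannot be dropped from this theorem.
With all bounds equal to~$1$, a feasible solution is a Hamiltonian path.

\section{Speeding up \Greedy\ with random batches}
\label{sec:fast}

Up to the end of Proposition~\ref{prop:fast}, we consider \emph{sparse} instances.
In them there are no degree bounds, $m\le N$, each parent has at most $6$
neighbors, and each child has at most $K$ neighbors. We regard $K$ and $Q$ as
constants, and set
\[
  M=Q^3,\qquad \delta=2^{-16M^2(M+6)},\qquad \ell=4M^3/\delta .
\]

We want to test many demands at once by local search. The obstacle is that a
parent may need to pass through load~$1$ on its way from load~$0$ to a large load.
So we waive the penalty for load~$1$ on a sparse random set of parents, and
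withdraw the waiver from those that fail to reach their target.

Fix a demand $c$ with $s(c)<\infty$ and a price~$\lambda$. The \emph{target} $t_v$
of a parent~$v$ is the least $j$ such that $\max\{c_v,2\}<j\le6$ and
$w_{v,j}\le\lambda$. Let $L$ be the set of parents that have a target. For
$B\subseteq L$, define
\[
  f_B(z)=M\,u_B(z)+\sum_{v\in B}(t_v-z_v)^+,
\]
and let $f_B^*$ be the minimum of $f_B$ over the loads $z\ge c$.

Regard two children as adjacent if they have a common neighbor. A \emph{move}
reassigns a connected set of at most $\ell$ children and keeps the load at
least~$c$. An assignment with load at least $c$ is \emph{$B$-stable} if no move
decreases~$f_B$. From any assignment with load at least~$c$, we can reach a
$B$-stable one in time $O(N)$. Indeed, there are $O(N)$ possible moves, each move
changes the effect of only $O(1)$ others, and $f_B$ is an integer between $0$ and
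$(M+6)N$. So it suffices to maintain a list of the improving moves.

The next lemma is an analogue of the fact that a matching without short augmenting
paths is nearly maximum~\cite{HK}. For related decompositions in exact algorithms
for general factors, see~\cite{DP}. The term $Mh$ will show that there is little
to gain from abusing the waiver.

\begin{lemma}\label{lem:local}
  Let $z$ be the load of a $B$-stable assignment, let $z^*\ge c$ be a load, and let
  $h$ be the number of parents $v\notin B$ with $z_v\ge3$ and $z^*_v=1$. Then
  \[
    f_B(z)+Mh\le f_B(z^*)+2MN/\ell .
  \]
  If $f_B(z)=f_B^*$, the inequality holds without the last term.
\end{lemma}
\begin{proof}
  Write $f_B(z)=\sum_v\varphi_v(z_v)$. Consider the difference digraph from the
  stable assignment to one with load~$z^*$. At each parent~$v$, pair as many
  entering arcs as possible with leaving arcs. This leaves $|z_v-z_v^*|$
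  \emph{loose ends} at~$v$. Call $v\notin B$ a \emph{junction} if $z_v=0$ and
  $z_v^*\ge2$, or if $z_v=2$ and $z_v^*=0$. A loose end at a junction has cost~$0$.
  Any other loose end at~$v$ has cost $\varphi_v(z_v\pm1)-\varphi_v(z_v)$, with the
  sign that points towards $z_v^*$.

  The costs at $v$ add up to at most $\varphi_v(z_v^*)-\varphi_v(z_v)$. For
  $v\in B$ this follows from convexity. For $v\notin B$, every cost is $-M$ if
  $z_v=1$, there is a single cost $M$ if $z_v\in\{0,2\}$ and $z_v^*=1$, and all
  costs are $0$ otherwise. In particular, the parents counted by $h$ leave a slack
  of~$M$. The total cost is thus at most $f_B(z^*)-f_B(z)-Mh$.

  Take two copies of each arc. Where two arcs are paired, link their first copies
  and link their second copies. At a junction with loose ends $e_1,\dots,e_k$, link
  the second copy of $e_i$ to the first copy of $e_{i+1}$, cyclically. Note that
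  $k\ge2$. The links split the copies into closed and open chains. The ends of the
  open chains are the copies of the loose ends that are not at junctions. Let the
  cost of an open chain be the sum of the costs of its two ends.

  We claim that applying the arcs of an open chain of negative cost, each arc
  once, decreases~$f_B$. Paired arcs are applied together, so the new load lies
  between $z$ and $z^*$ and is at least~$c$. At a junction, either no loose end or
  at least two are used, so $\varphi_v$ remains~$0$. Elsewhere the load changes only
  at the ends of the chain. If these are at distinct parents, $f_B$ changes by the
  cost of the chain. If they are at the same parent~$v$, both have negative cost.
  Then either $v\in B$ and its load rises from below $t_v$, or $v\notin B$ and its
  load moves away from~$1$. This proves the claim.

  By stability, each chain of negative cost has more than $\ell$ copies. So there
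  are at most $2N/\ell$ such chains, each of cost at least $-2M$. There are none if
  $f_B(z)=f_B^*$. As the costs of the open chains add up to twice the total cost,
  the lemma follows.
\end{proof}

Algorithm~\ref{alg:batch} receives the demand $c$, an assignment $X$ with load at
least~$c$, and the price~$\lambda$. It takes time $O(N)$.

\begin{algorithm}[ht]
\caption{\Batch$(c,X,\lambda)$}\label{alg:batch}
\begin{algorithmic}[1]
  \State put each parent of $L$ in $F_0$ independently with probability $\delta$
  \For{$i=0,\dots,M-1$}
    \State compute from $X$ an $F_i$-stable assignment $X_i$, with load $z^i$
    \State $F_{i+1}\gets\{v\in F_i:z^i_v\ge t_v\}$
  \EndFor
  \State choose $i<M$ that minimizes $|F_i\setminus F_{i+1}|$
  \State let $c'$ be $c$ with entry $v$ raised to $t_v$ for each $v\in F_{i+1}$
  \State \Return $c'$ and $X_i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:batch}
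  The load $z'$ of the assignment returned by \Batch\ is at least $c'$, and
  \begin{enumerate}
    \item[(i)] $\E\,u(z')\le s(c)+9\delta N/M$;
    \item[(ii)] $\E\,\df_\lambda(c')\le(1-\delta/4)\,\df_\lambda(c)+\delta N/M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Clearly $z'\ge c'$. For the chosen $i$ we have $f^*_{F_i}\le Ms(c)+6|F_0|$, so
  Lemma~\ref{lem:local} gives $u_{F_i}(z')\le s(c)+6|F_0|/M+2N/\ell$. The parents
  of $F_i$ with load~$1$ lie in $F_i\setminus F_{i+1}$, which has at most $|F_0|/M$
  elements. Since $\E|F_0|\le\delta N$ and $\ell\ge M/\delta$, this proves~(i).

  For (ii), we identify a large set $G$ of parents that can all reach their
  targets, and show that almost all sampled members of $G$ survive. Take $q$ from
  Lemma~\ref{lem:witness}, and let $G=\{v\in L:q_v\ge t_v\}$. If $v\notin G$, every
  pair $(v,j)$ counted in $\df_\lambda(c)$ has $j\ge t_v>\max\{q_v,2\}$. If
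  $v\in G$, at most four pairs $(v,j)$ are counted, as $d_v\le6$. So
  Lemma~\ref{lem:witness} gives
  \begin{equation}\label{eq:G}
    \df_\lambda(c)\le4|G| .
  \end{equation}

  Next, fix for each $B\subseteq L\setminus G$ a load $z\ge c$ with
  $f_B(z)=f_B^*$. Apply Lemma~\ref{lem:align} to $x=q$, this $z$, the set
  $W=B\cup\supp c$, and the vector that equals $\min\{z_v,t_v\}$ on $B$ and $c_v$
  elsewhere. We obtain a load $q^B\ge c$ with $f_B(q^B)=f_B^*$ and
  \[
    \sum_v\bigl(q_v-\max\{q^B_v,2\}\bigr)^+\le6|B|+u_B(q)-u_B(q^B)\le7|B| .
  \]
  The last step uses $u_B(q)\le s(c)\le u(q^B)\le u_B(q^B)+|B|$. Hence the set
  $G_B=\{v\in G:q^B_v<t_v\}$ has at most $7|B|$ elements. None of these objects
  depends on the sample $F_0$.

  The sets $F_i\setminus G$ may depend on $F_0\cap G$, so we bound all
  possibilities at once. Let
  \[
    Y=\max\{|F_0\cap G_B|:B\subseteq F_0\setminus G\}.
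  \]
  Condition on $F_0\setminus G$, and let $k$ be its size. There are $2^k$ choices
  of $B$, and $F_0\cap G$ is still an independent sample. So the conditional
  expectation of $\delta^{-Y}$ is at most $2^k(2-\delta)^{7k}\le2^{8k}$. By
  Jensen's inequality and $\E\,k\le\delta N$,
  \begin{equation}\label{eq:Y}
    \E\,Y\le\frac{8\delta N}{\log_2(1/\delta)}=\frac{\delta N}{2M^2(M+6)} .
  \end{equation}

  Consider any iteration $i$, and let $A=F_i\cap G$ and $B=F_i\setminus G$. In
  $q^B$, all but at most $Y$ parents of $A$ reach their targets. By
  Lemma~\ref{lem:local},
  \[
    f_{F_i}(z^i)\le f_{F_i}(q^B)+2MN/\ell\le f_B^*+6Y+2MN/\ell .
  \]
  Let $k_1$ be the number of parents $v\in A$ with $z^i_v=1$. At least $k_1-Y$ of
  them have $q^B_v\ge3$. The last sentence of Lemma~\ref{lem:local}, with $z=q^B$
  and $z^*=z^i$, gives $f_B(z^i)\ge f_B^*+M(k_1-Y)$. Thus
  \[
    f_{F_i}(z^i)\ge f_B(z^i)-Mk_1+|A\setminus F_{i+1}|
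    \ge f_B^*-MY+|A\setminus F_{i+1}| .
  \]
  The two bounds show that $|A\setminus F_{i+1}|\le(M+6)Y+2MN/\ell$. Summing over
  the $M$ iterations and using~\eqref{eq:Y}, we get
  \[
    \E|F_M|\ \ge\ \delta|G|-M(M+6)\,\E\,Y-2M^2N/\ell\ \ge\ \delta|G|-\delta N/M .
  \]

  At least $|F_M|$ entries of $c$ are raised, and each raise lowers the deficit by
  at least~$1$. Indeed, if $t_v\le d_v$, then $(v,t_v)$ is no longer counted, and
  otherwise $(c_v-d_v)^+$ grows. Together with~\eqref{eq:G}, this proves~(ii).
\end{proof}

Given rounded price lists, the procedure \Fast\ starts with $c=0$ and any
assignment~$X$. For $\lambda=1/Q,2/Q,\dots,1/2$, it repeats
$(c,X)\gets\Batch(c,X,\lambda)$ a total of $T=\lceil4\delta^{-1}\ln Q\rceil$ times.
Then it returns $c$ and~$X$. This defines a run, where $c^\lambda$ is the demand
after all calls with price at most~$\lambda$.

\begin{proposition}\label{prop:fast}
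  On a sparse instance, \Tune\ with \Fast\ in Line~\ref{line:call} takes time
  $O(N)$, and the expected number of parents used by its output is at most
  $\beta\tau+aN+bm+12N/Q$.
\end{proposition}
\begin{proof}
  The number of calls to \Batch\ is a constant, which gives the running time. By
  Theorem~\ref{thm:tune}, it suffices to show that \Fast\ has $\E\,\err\le4N/Q$ for
  any rounded price lists.

  A deficit never exceeds $4N$. If $\lambda$ is a positive multiple of $1/Q$,
  Lemma~\ref{lem:batch}(ii) therefore gives
  \[
    \E\,\df_\lambda(c^\lambda)\le4N(1-\delta/4)^T+4N/M\le5N/Q .
  \]
  Only pairs with $j\le6$ are counted, and their prices are multiples of $1/Q$. So
  $\df_\lambda(c^\lambda)$ is constant on each interval $[i/Q,(i+1)/Q)$, and it is
  zero on the first. The integral in the error thus has expectation at most
  $5N/(2Q)$.

  As $s(c')\le u(z')$ after each call, Lemma~\ref{lem:batch}(i) shows that the
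  final load $z$ satisfies
  \[
    \E\,u(z)-s\le\frac Q2\cdot T\cdot\frac{9\delta N}M
    \le\frac{9(4\ln Q+1)N}{2Q^2}\le\frac{2N}Q,
  \]
  because $Q\ge60$. Hence $\E\,\err\le4N/Q$.
\end{proof}

It remains to turn a dag into a sparse instance whose size is proportional to the
optimum.

\begin{theorem}\label{thm:linear}
  For every fixed $\varepsilon>0$, there is a randomized algorithm that, given the
  lists of in-neighbors of a rooted dag $D$ with $n$ nodes, runs in time $O(n)$ and
  returns a spanning arborescence whose expected number of leaves is at least
  $(\beta-\varepsilon)\,\opt(D)$. In particular, \maxleaves\ on rooted dags has a
  randomized $1.21$-approximation that runs in time $O(n)$.
\end{theorem}
\begin{proof}
  Let $Q\ge42/\varepsilon$ be a multiple of $60$, and let $K=\lceil Q\ln Q\rceil$.
  Call a node \emph{forced} if it is the only in-neighbor of some node, and let $N$
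  be the number of nodes that are not forced. At least $n-N$ nodes have
  in-degree~$1$, so at most $N$ nodes have larger in-degree.

  Obtain $D'$ by keeping only the first $K$ arcs entering each node. This is a
  rooted dag with the same forced nodes, and the algorithm reads no other arc. We
  claim that
  \begin{equation}\label{eq:trunc}
    \opt(D')\ge\opt(D)-2N/Q .
  \end{equation}
  Indeed, let $I$ be the set of non-leaves of an optimal arborescence of~$D$. It
  contains the forced nodes. Add each other node to $I$ independently with
  probability $1/Q$. A node that lost entering arcs now has no $D'$-in-neighbor in
  $I$ with probability at most $(1-1/Q)^K\le1/Q$, and in that case we add one. At
  most $2N/Q$ nodes are added in expectation. Afterwards every node other than the
  root has a $D'$-in-neighbor in~$I$, which proves~\eqref{eq:trunc}.

  In $D'$, attach each node that has a forced in-neighbor to one of them. Form an
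  instance whose children are the remaining nodes other than the root and whose
  parents are the $N$ nodes that are not forced, with adjacency given by~$D'$. Each
  child has between $2$ and $K$ neighbors, and $m\le N$. An assignment with load
  $z$ completes a spanning arborescence with $N-\nu(z)$ leaves, and
  $\opt(D')=N-\tau$.

  Join two neighbors of each child by an edge. The resulting graph on the parents
  has at most $N$ edges, so by Tur\'an's theorem it has an independent set of size
  at least $N/3$. Some assignment avoids this set. Hence
  $\opt(D)\ge\opt(D')\ge N/3$.

  Now scan the parents once. Whenever a parent has at least seven unassigned
  neighbors, assign all of them to it. If this happens $k$ times, then at most
  $m-7k$ children remain. They form a sparse instance with the same $N$ parents,
  and they can be assigned using at most $\tau$ parents. Assign them by
  Proposition~\ref{prop:fast}. Since $7b>1$ and $m\le N$, the expected number of
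  parents used overall is at most
  \[
    k+\beta\tau+aN+b(m-7k)+12N/Q\ \le\ \beta\tau+(1-\beta)N+12N/Q .
  \]
  By~\eqref{eq:trunc}, the expected number of leaves is at least
  \[
    \beta\,\opt(D')-12N/Q\ \ge\ \beta\,\opt(D)-14N/Q\ \ge\ (\beta-42/Q)\,\opt(D).
  \]
  Every step takes time $O(n)$.
\end{proof}

\section{Final remarks}
\label{sec:remarks}

The running time in Theorem~\ref{thm:linear} is optimal up to a constant factor,
since the output has $n-1$ arcs. That factor is enormous, and the algorithm is not
practical as it stands. We do not know how to derandomize it, or how to combine
linear time with degree bounds. With degree bounds, deciding feasibility already
includes bipartite perfect matching.

The same proof applies to the spanning star forest problem, which asks to maximize
the number of vertices outside a dominating set. Delete the isolated vertices, and
take every vertex both as a parent and as a child, adjacent to its closed
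neighborhood. This gives the factor $\beta-\varepsilon$, where $\beta>0.827$, in
time $O(n)$. The polynomial-time factor in~\cite{ACKK} is $193/240\approx0.804$.

We have not determined the best ratio achievable in polynomial time, and we do not
expect it to be $1/\beta$. Our procedure never lowers a demand. Exchanges that
replace one parent by several, like the claws in~\cite{FL2}, are a natural next
ingredient. The difficulty is to perform them without losing what the prices gain.

\begin{thebibliography}{99}

\bibitem{ACKK} S.~Athanassopoulos, I.~Caragiannis, C.~Kaklamanis, and
M.~Kyropoulou. An improved approximation bound for spanning star forest and color
saving. In \emph{Proc.\ MFCS}, pages 90--101, 2009.

\bibitem{B} D.~Blackwell. An analog of the minimax theorem for vector payoffs.
\emph{Pacific J.\ Math.}, 6:1--8, 1956.

\bibitem{C} G.~Cornu\'ejols. General factors of graphs. \emph{J.\ Combin.\ Theory
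Ser.\ B}, 45:185--198, 1988.

\bibitem{DT} J.~Daligault and S.~Thomass\'e. On finding directed trees with many
leaves. In \emph{Proc.\ IWPEC}, 2009. arXiv:0904.2658.

\bibitem{DP} S.~Dudycz and K.~Paluch. Optimal general matchings.
arXiv:1706.07418, 2017.

\bibitem{DF} R.~Duh and M.~F\"urer. Approximation of $k$-set cover by semi-local
optimization. In \emph{Proc.\ STOC}, pages 256--264, 1997.

\bibitem{FL1} C.~G. Fernandes and C.~N. Lintzmayer. Leafy spanning arborescences
in DAGs. \emph{Discrete Appl.\ Math.}, 323:217--227, 2022.

\bibitem{FL2} C.~G. Fernandes and C.~N. Lintzmayer. How heavy independent sets
help to find arborescences with many leaves in DAGs. \emph{J.\ Comput.\ System
Sci.}, 135:158--174, 2023.

\bibitem{HK} J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum
matchings in bipartite graphs. \emph{SIAM J.\ Comput.}, 2:225--231, 1973.

\bibitem{N} M.~Neuwohner. A $4/3$-approximation for the maximum leaf spanning
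arborescence problem in DAGs. \emph{Math.\ Program.}, 2025.
doi:10.1007/s10107-025-02233-0.

\bibitem{SSW} N.~Schwartges, J.~Spoerhase, and A.~Wolff. Approximation algorithms
for the maximum leaf spanning tree problem on acyclic digraphs. In \emph{Proc.\
WAOA 2011}, LNCS 7164, pages 77--88, 2012.

\bibitem{W} L.~A. Wolsey. An analysis of the greedy algorithm for the submodular
set covering problem. \emph{Combinatorica}, 2:385--393, 1982.

\end{thebibliography}

\end{document}
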